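\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Log}{Log}
\def\parag#1{\medskip\noindent{\textbf{#1.}}}

\title{A Characterization of Kneser's Tetration\\ by Higher Order Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
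\maketitle

\begin{abstract}
For $b>e^{1/e}$, the equation $F(x+1)=b^{F(x)}$ with $F(0)=1$ has infinitely many real analytic solutions. Kneser constructed one of them, and Szekeres objected in 1961 that nothing in its behavior on the real axis seemed to distinguish it. We show that it is the only solution whose derivative is exponentially convex, and the only one for which $F(x)-\log_b(x+2)$ is convex of every odd order. For $b\leq e^4$, it is also the only solution whose odd derivatives are all nonnegative. It follows that Kneser's half-exponential function is strictly convex. We also show that holomorphy on $\C\setminus(-\infty,-2]$ does not by itself imply uniqueness, contrary to a conjecture of Trappmann and Kouznetsov.
\end{abstract}

{\footnotesize
\noindent\emph{2020 Mathematics Subject Classification.} Primary: 39B12, 26A51. Secondary: 30D05, 39B22, 44A10.

\noindent\emph{Key words and phrases.} Abel's equation, tetration, fractional iteration, higher order convexity, exponential convexity, Bohr-Mollerup's theorem.\par}

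\section{Introduction}

Let $b>1$ be a real number. This paper concerns the functional equation
\begin{equation}\label{eq:F}
F(x+1) ~=~ b^{F(x)}\quad (x>-2),\qquad F(0)~=~1,
\end{equation}
whose solutions $F\colon(-2,\infty)\to\R$ we call \emph{tetrations to base $b$}. They interpolate the sequence $1,b,b^b,b^{b^b},\ldots$. The inverse of a continuous and strictly increasing tetration solves Abel's equation for the map $u\mapsto b^u$, and the functions $u\mapsto F(F^{-1}(u)+t)$ are fractional iterates of this map.

Equation \eqref{eq:F} leaves much freedom. If $F$ is a tetration, then so is $F(x+\varepsilon\sin 2\pi x)$ for small real $\varepsilon$, so even real analyticity does not select a solution. For the factorials, the same difficulty is removed by a convexity condition \cite{BM}.

\begin{theorem}[Bohr-Mollerup's theorem]\label{thm:BM}
The gamma function is the only log-convex function $f\colon(0,\infty)\to(0,\infty)$ such that $f(1)=1$ and $f(x+1)=xf(x)$.
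\end{theorem}

When $b\leq e^{1/e}$, the map $u\mapsto b^u$ has a real fixed point, and the classical theory of regular iteration provides a distinguished tetration (see Szekeres \cite{Sz58} and Kuczma \cite{Kuc}). When $b>e^{1/e}$, there is no real fixed point. Kneser \cite{Kn} used a complex one, together with the Riemann mapping theorem, to construct a real analytic solution. He considered $b=e$; for other bases and for the formulation below, see \cite[Section~4]{TK} and \cite{PC}.

\begin{theorem}[Kneser's tetration]\label{thm:Kn}
For $b>e^{1/e}$, Kneser's construction yields a tetration $K_b$ with the following properties. It has a positive derivative on $(-2,\infty)$ and extends holomorphically to $\C\setminus(-\infty,-2]$. As $y\to+\infty$, the value $K_b(x+iy)$ tends, uniformly for bounded $x$, to the fixed point of the principal branch of $\log_b$ in the upper half-plane.
\end{theorem}

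Szekeres \cite{Sz61} objected that this does not solve the problem of the best fractional iterates of $e^x$. In his words, ``there is no indication whatsoever that the function will grow more regularly to infinity than any other solution. There is certainly no uniqueness attached to the solution.'' The objection is repeated by Kuczma \cite[Chapter~XV]{Kuc}. Szekeres proposed instead to select a solution by asymptotic comparison with the iterates of $e^x-1$. Hooshmand \cite{Ho} later gave a uniqueness criterion on the real line, but the solution it selects is not analytic.

The known characterizations of $K_b$ involve the complex plane. Trappmann and Kouznetsov \cite{TK} reported that no criterion on the real axis had been found, and they gave one based on the univalence of the Abel function between two complex fixed points. Paulsen and Cowgill \cite{PC}, following work of Kouznetsov \cite{Ko}, characterized $K_b$ by its holomorphy and its limits at $\pm i\infty$. To our knowledge, no counterpart of Theorem~\ref{thm:BM} has been proved for $K_b$, nor has the convexity of its fractional iterates. See also the questions of Shipman \cite{Sh}.

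We provide such a counterpart here. It uses two classical notions.

\begin{definition}
Let $I$ be an open interval and let $p\geq 0$ be an integer. A function $f\colon I\to\R$ is \emph{$p$-convex} if its divided differences at $p+2$ distinct points are all nonnegative. It is \emph{exponentially convex} if it is continuous and
$$
\sum_{j,k=1}^n a_ja_k\,f\Big(\frac{x_j+x_k}{2}\Big) ~\geq~ 0
$$
for all $n\geq 1$, all $x_1,\ldots,x_n\in I$, and all $a_1,\ldots,a_n\in\R$.
\end{definition}

For a smooth function, $p$-convexity means that $f^{(p+1)}\geq 0$. For a positive continuous function, the case $n=2$ of the second condition is log-convexity.

Our first theorem states that tetrations with strong convexity properties exist, and that Kneser's is one of them.

\begin{theorem}[Existence]\label{thm:E}
Let $b>e^{1/e}$. The following assertions hold on $(-2,\infty)$.
\begin{enumerate}
\item[(a)] The functions $K_b'$ and $(\ln K_b')''$ are exponentially convex. For every $n\geq 1$ we have $K_b^{(2n-1)}>0$ and $(\ln K_b')^{(2n)}>0$.
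\item[(b)] The function $K_b(x)-\log_b(x+2)$ is $p$-convex for every odd $p$.
\end{enumerate}
\end{theorem}

The second one states that no other tetration has these properties.

\begin{theorem}[Uniqueness]\label{thm:U}
Let $F$ be a tetration to base $b>e^{1/e}$. Each of the following conditions implies that $F=K_b$.
\begin{enumerate}
\item[(i)] $F$ is differentiable and $F'$ is exponentially convex.
\item[(ii)] There is a half-line $(x_0,\infty)$ on which $F(x)-\log_b(x+2)$ is $p$-convex for every odd $p$.
\item[(iii)] $F$ is $p$-convex for every even $p$, and $b\leq e^4$.
\item[(iv)] $F$ is $p$-convex for every even $p$ and extends holomorphically to $\C\setminus(-\infty,-2]$.
\end{enumerate}
\end{theorem}

Conditions (i) and (ii) are thus real-variable characterizations of $K_b$ for every $b>e^{1/e}$, and (iii) is a third one for a range of bases that includes $2$, $e$, and $10$. We do not know whether the bound $e^4$ can be removed. The positivity of the odd derivatives of $K_e$, and the idea that it may characterize $K_e$, have circulated as a numerical conjecture in online discussions of tetration. We recall this conjecture as being due to S.~Levenstein, but we have no printed reference for it.

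The proof of existence starts from the identity
$$
\ln F'(x+1)-\ln F'(x) ~=~ (\ln b)\,F(x)+\ln\ln b,
$$
which says that $\ln F'$ is an indefinite sum of an affine function of $F$. Indefinite sums selected by convexity were studied by Krull \cite{Kr}, Webster \cite{We}, and Marichal and Zena\"idi \cite{MZ}, for summands having a finite difference that vanishes at infinity. Our summand grows far too fast for their theorems. We show that if its derivative is exponentially convex, then it has an indefinite sum whose exponential is again exponentially convex. A fixed point argument then produces the tetration, without any conformal mapping. In fact, we use Theorem~\ref{thm:Kn} only to identify the result with Kneser's function.

\begin{example}[The half-exponential function]
For $b>e^{1/e}$ and $t>0$, let $E_t(u)=K_b(K_b^{-1}(u)+t)$. We have $E_t'(K_b(x))=K_b'(x+t)/K_b'(x)$, and this ratio is strictly increasing since $(\ln K_b')''>0$. Hence $E_t$ is strictly convex on $\R$. This applies in particular to Kneser's solution $E_{1/2}$ of the equation $f(f(u))=e^u$.
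\end{example}

\parag{Outline of the paper} Section~\ref{sec:prel} collects the real-variable tools, including the key lemma on indefinite sums. Section~\ref{sec:hol} deals with holomorphic solutions. Theorems~\ref{thm:E} and \ref{thm:U} are proved in Section~\ref{sec:main}, except for an estimate needed for condition (iii), which is deferred to Appendix~\ref{app}. In Section~\ref{sec:further} we show that finitely many orders do not suffice in (ii), we extend characterization (i) to all bases $b>1$, and we show that holomorphy alone does not suffice in (iv). Section~\ref{sec:concl} lists some open questions.

\parag{Notation and basic definitions} We write $\R_+=(0,\infty)$, $\HH=\{w:\Im w>0\}$, and $\Omega=\C\setminus(-\infty,0]$. The symbol $\Log$ denotes the principal logarithm. We set
$$
c~=~\ln b\qquad\text{and}\qquad\varphi(u)~=~c\,e^u,
$$
and $\varphi^n$ denotes the $n$th iterate of $\varphi$. The substitution $S(x)=c\,F(x-2)$ turns \eqref{eq:F} into
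\begin{equation}\label{eq:S}
S(x+1)~=~\varphi(S(x))\quad(x>0),\qquad S(1)~=~0.
\end{equation}
From now on, a \emph{solution} is a function $S\colon\R_+\to\R$ satisfying \eqref{eq:S}. Note that $S(2)=c$ and that $S>0$ on $(1,\infty)$. A differentiable solution satisfies
\begin{equation}\label{eq:dS}
S'(x+1)~=~S(x+1)\,S'(x),
\end{equation}
so the sign of $S'$ is $1$-periodic.

Unless stated otherwise, we assume that $c>1/e$. Then $\varphi(u)-u\geq 1+\ln c>0$ on $\R$, so $S(x+n)$ tends to infinity at least linearly in $n$. A solution with $S'>0$ is therefore a bijection from $\R_+$ onto $\R$.

\section{Preliminaries}\label{sec:prel}

We first recall some properties of the two kinds of convexity, and then construct the indefinite sums that we need.

\subsection{Exponential convexity}

By a theorem of Bernstein and Widder \cite[Chapter~VI, \S21]{Wi}, a function $f$ is exponentially convex on $I$ if and only if
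\begin{equation}\label{eq:Lap}
f(x)~=~\int_{\R}e^{sx}\,d\mu(s),\qquad x\in I,
\end{equation}
for some positive measure $\mu$, which is then unique. Such a function is convex and real analytic, and it is positive unless it vanishes identically. The class is closed under sums, products, and continuous pointwise limits. Hence it contains $e^f$ whenever it contains $f$. It also contains $\exp(\alpha x^2+\beta x+\gamma)$ for $\alpha\geq 0$ and $\beta,\gamma\in\R$.

We will use Landau's theorem \cite[Chapter~II, Theorem~5b]{Wi} in the following form. If \eqref{eq:Lap} holds on $(1,\infty)$ and $f$ extends to a real analytic function on $\R_+$, then \eqref{eq:Lap} holds on $\R_+$.

\subsection{Higher order convexity}

A function that is $p$-convex on an open interval for infinitely many $p$ is smooth, and $f^{(p+1)}\geq 0$ for each of these $p$ (see \cite[Lemma~2.6]{MZ}). The analyticity assertion in the next lemma goes back to Bernstein (see Boas \cite{Bo}). We include a proof because we need the growth estimate.

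\begin{lemma}\label{lem:Bern}
Let $h$ be smooth on $(x_0,\infty)$, with $h^{(2k)}\geq 0$ for all $k\geq 1$. Then $h$ is real analytic. If it extends to a real analytic function on $(a,\infty)$, where $a\leq x_0$, then it extends holomorphically to the half-plane $\Re w>a$. Moreover, for any compact set $E\subset\C$ and any $u>\max_E\Re w$, we have
\begin{equation}\label{eq:growth}
\max_{w\in E}|h(w+n)|~\leq~n^2\max_{n/4\leq t\leq u+n}|h(t)|\qquad\text{for all large integers $n$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x>x_0$ and $0\leq r<x-x_0$. Taylor's formula, whose remainder is nonnegative here, gives
\begin{equation}\label{eq:even}
\sum_{k\geq 1}\frac{h^{(2k)}(x)}{(2k)!}\,r^{2k}~\leq~\frac{h(x+r)+h(x-r)}{2}-h(x).
\end{equation}
For $k\geq 1$ the function $h^{(2k)}$ is nonnegative and convex. Hence, for $0<\delta<x-x_0$,
\begin{equation}\label{eq:odd}
\delta\,|h^{(2k+1)}(x)|~\leq~h^{(2k)}(x-\delta)+h^{(2k)}(x+\delta).
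\end{equation}
These inequalities bound the Taylor coefficients of $h$ geometrically, locally uniformly in $x$. Thus $h$ is real analytic.

Suppose now that $h$ is real analytic on $(a,\infty)$. The series in \eqref{eq:even} has nonnegative coefficients. By Pringsheim's theorem, \eqref{eq:even} therefore holds with equality for all $0\leq r<x-a$. Let $r+\delta<x-a$, and let $M$ be the maximum of $|h|$ on $[x-r-\delta,x+r+\delta]$. Convexity gives $|h'(x)|\leq 2M/\delta$. Together with \eqref{eq:even} and \eqref{eq:odd}, this shows that the Taylor series of $h$ at $x$ converges on the closed disk of radius $r$, where its sum is bounded by $(3+6r/\delta)M$.

These disks cover the half-plane $\Re w>a$, which gives the holomorphic extension. To obtain \eqref{eq:growth}, fix $0<\delta<u-\max_E\Re w$ and take
$$
x~=~\frac{3n}{4},\qquad r~=~\max_{w\in E}\Big|w+\frac n4\Big|~=~\frac n4+\max_E\Re w+o(1).\qedhere
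$$
\end{proof}

\subsection{A key lemma}

Let $g\colon(1,\infty)\to\R$ be a function whose derivative is exponentially convex, with measure $\mu\neq 0$. For $x>1$ we define
\begin{equation}\label{eq:G}
G[g](x)~=~(x-2)\,g(2)+\int_{\R}k(x,s)\,d\mu(s),
\end{equation}
where
$$
k(x,s)~=~\frac{e^{sx}-e^{2s}-(x-2)(e^{3s}-e^{2s})}{s\,(e^s-1)},\qquad k(x,0)~=~\frac{(x-2)(x-3)}{2}.
$$
The kernel $k$ is continuous and satisfies
\begin{equation}\label{eq:kb}
|k(x,s)|~\leq~C\,(e^{sx}+e^{2s}+e^{3s})
\end{equation}
locally uniformly in $x$, so the integral converges. For $g=\ln$, formula \eqref{eq:G} is a version of Malmst\'en's formula for $\ln\Gamma$. For logarithms of Bernstein functions, see Berg \cite{Be}. In those cases $\mu$ is carried by $(-\infty,0]$. What matters for us is that the denominator $s(e^s-1)$ is positive on both sides of the origin.

\begin{lemma}\label{lem:key}
Let $G=G[g]$. The following assertions hold.
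\begin{enumerate}
\item[(a)] We have $G(2)=0$ and $G(x+1)-G(x)=g(x)$ for $x>1$.
\item[(b)] The functions $G''$ and $e^G$ are exponentially convex on $(1,\infty)$.
\item[(c)] Let $g_j$ be functions of the same kind as $g$. If $g_j'\to g'$ pointwise and $g_j(2)\to g(2)$, then $G[g_j]\to G$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) follows from the identities $k(2,s)=0$ and $k(x+1,s)-k(x,s)=\int_2^xe^{st}\,dt$.

Since $0<s/(e^s-1)\leq 1+|s|$, we may differentiate under the integral sign to get
$$
G''(x)~=~\int_{\R}e^{sx}\,\frac{s}{e^s-1}\,d\mu(s).
$$
Thus $G''$ is exponentially convex. Now let $G_{\varepsilon}$ be obtained by removing the set $\{0<|s|\leq\varepsilon\}$ from the integral in \eqref{eq:G}. For suitable real numbers $\beta_{\varepsilon}$ and $\gamma_{\varepsilon}$,
$$
G_{\varepsilon}(x)~=~\frac{\mu(\{0\})}{2}\,x^2+\beta_{\varepsilon}x+\gamma_{\varepsilon}+\int_{|s|>\varepsilon}e^{sx}\,\frac{d\mu(s)}{s(e^s-1)}.
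$$
The last term is exponentially convex, and hence so is $e^{G_{\varepsilon}}$. Letting $\varepsilon\to 0$ proves (b).

For (c), fix $x>1$ and let $\mu_j$ be the measure of $g_j'$. The finite measures $(e^{sx}+e^{2s}+e^{3s})\,d\mu_j(s)$ have moment generating functions that converge near the origin. By the continuity theorem \cite{Cu}, they converge weakly to $(e^{sx}+e^{2s}+e^{3s})\,d\mu(s)$. In view of \eqref{eq:kb}, we get $G[g_j](x)\to G(x)$. As all these functions are convex, the convergence is locally uniform.
\end{proof}

\section{Holomorphic solutions}\label{sec:hol}

In this section we describe the solutions that are holomorphic on $\Omega$, and we show that at most one of them has the limit required in Theorem~\ref{thm:Kn}. The latter fact is due to Paulsen and Cowgill \cite{PC}. We give a short proof by counting zeros, which will serve again in Section~\ref{sec:further}.

Set $\Lambda(u)=\Log(u/c)$. This inverse branch of $\varphi$ maps $\HH$ conformally onto the strip $0<\Im u<\pi$. It has the fixed point $L=te^{it}/\sin t$, where $t\in(0,\pi)$ satisfies $te^{-t\cot t}/\sin t=c$. Such a $t$ exists because the left side tends to $1/e$ at $0$ and to $\infty$ at $\pi$. By Schwarz's lemma, $|L|>1$ and $\Lambda^n\to L$ on $\HH$. We put $\ell=L+\ln c$, so that $e^{\ell}=L$ and $0<\Im\ell<\pi$.

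By Koenigs' theorem \cite[\S8]{Mi}, the limit
$$
\sigma(u)~=~\lim_{n\to\infty}L^n(\Lambda^n(u)-L)
$$
exists locally uniformly on $\HH$. It is univalent by Hurwitz's theorem. Its inverse near $L$ extends to an entire function $\chi$ such that $\chi(0)=L$ and $\chi(Lz)=\varphi(\chi(z))$.

\begin{definition}
We let $\cH$ denote the set of solutions that have a positive derivative on $\R_+$ and extend holomorphically to $\Omega$. We let $\cW$ denote the set of those $S\in\cH$ for which $S(x+iy)\to L$ as $y\to+\infty$, uniformly for bounded $x$.
\end{definition}

Theorem~\ref{thm:Kn} says that the function $c\,K_b(x-2)$ lies in $\cW$.

\begin{lemma}\label{lem:lin}
Let $S\in\cH$. The following assertions hold.
\begin{enumerate}
\item[(a)] There is $\delta>0$ such that $0<\Im S(w)<\pi$ whenever $\Re w<2$ and $0<\Im w<\delta$.
\item[(b)] The limit $\zeta(w)=\lim_{n\to\infty}L^n(S(w-n)-L)$ exists locally uniformly on $\HH$. We have $S=\chi\circ\zeta$ on $\HH$ and $\zeta(w)=e^{\ell w}R(e^{2\pi iw})$, where $R$ is holomorphic on the punctured unit disk.
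\item[(c)] $S$ lies in $\cW$ if and only if the singularity of $R$ at $0$ is removable.
\item[(d)] If $\Im S>0$ on the quadrant $Q=\{w\in\HH:\Re w<0\}$, then $S\in\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Let $X\subset\HH$ be an open rectangle or vertical half-strip, with sides parallel to the axes and width greater than $1$, on which $0<\Im S<\pi$. The identity $S(w-1)=\Lambda(S(w))$ holds when $w$ and $w-1$ both lie in $X$, and hence on all of $X$. Thus $X-1$ has the same property as $X$, and by induction
\begin{equation}\label{eq:back}
S(w-n)~=~\Lambda^n(S(w)),\qquad w\in X,\ n\geq 0.
\end{equation}
Since $S'>0$ on $\R_+$, we may take $X=\{\frac12<\Re w<2,\ 0<\Im w<\delta\}$ for small $\delta$. This proves (a), and it shows that $S(w-n)\to L$ on this rectangle.

Next, consider the set $O=\{\varphi^m(0):m\geq 0\}$, which is closed and satisfies $\varphi(O)\subset O$. Let $w_0\in\HH$. The values $S(w_0-n)$ cannot all lie in $O$, since the index $m$ would drop by one at each step. Hence, for some $n_0$, the function $S(\cdot-n_0)$ omits $O$ on a disk about $w_0$, and then so does $S(\cdot-n)$ for all $n\geq n_0$. By the theorems of Montel and Vitali, $S(\cdot-n)\to L$ locally uniformly on $\HH$. On any compact subset of $\HH$ we thus have $S(w-n-1)=\Lambda(S(w-n))$ for large $n$. So the limit $\zeta(w)$ exists and equals $L^n\sigma(S(w-n))$ for large $n$. This gives $\chi\circ\zeta=S$ and $\zeta(w+1)=L\zeta(w)$, which proves (b).

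If $R$ is bounded near $0$, then $\zeta(x+iy)\to 0$ and hence $S\in\cW$. On the other hand, since $\Im\ell<2\pi$, the singularity of $R$ is removable as soon as $\zeta(x+iy)$ has at most polynomial growth in $y$, uniformly for $x$ in an interval of length $1$.

If $S\in\cW$, then \eqref{eq:back} applies to $X=\{0<\Re w<2,\ \Im w>Y\}$ for large $Y$. Hence $\zeta=\sigma\circ S$ is bounded there, and (c) follows.

Under the assumption of (d), the identity $S(w-1)=\Lambda(S(w))$ extends to $Q$, so $\zeta=\sigma\circ S$ on $Q$. The map $z=(w^2+i)/(w^2-i)$ takes $Q$ conformally onto the unit disk. Since $\zeta$ takes its values in the range of the univalent function $\sigma$, Schwarz's lemma and Koebe's growth theorem \cite[Chapter~2]{Du} give $\zeta=O((1-|z|)^{-2})$. For $-2\leq x\leq -1$ this reads $\zeta(x+iy)=O(y^6)$, which proves (d).
\end{proof}

\begin{lemma}\label{lem:count}
Let $\delta>0$ and let
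$$
U~=~\{\Re w<2,\ 0<\Im w<\delta\}\cup\{\tfrac12<\Re w<2,\ |\Im w|<\delta\}.
$$
Let $D$ be holomorphic on $\Omega$ and $A$ be holomorphic on $U$, both real on $(\frac12,2)$, with $D(w+1)=e^{A(w)}D(w)$ on $U$. Suppose that, locally uniformly for $0<\Im w<\delta$,
$$
A(w-n)\to\ell\qquad\text{and}\qquad L^nD(w-n)\to e^{\ell w}R(e^{2\pi iw}),
$$
where $R\not\equiv 0$ is holomorphic on the unit disk. Then $D(1)\neq 0$ and $R$ has no zeros.
\end{lemma}

\begin{proof}
Choose $x_1\in(\frac12,1)$ with $D(x_1)\neq 0$. Let $y\in(0,\delta/2)$ be so small that $D$ has only real zeros in the rectangle $x_1\leq\Re w\leq x_1+1$, $|\Im w|\leq 2y$. By the difference equation, $D$ has no zeros with $\Re w\leq x_1+1$ and $0<\Im w<2y$. By Hurwitz's theorem, $R$ has none on the circle of radius $e^{-2\pi y}$.

For $w=x+iy$ with $x\leq x_1$, let $I(w)$ be the integral of $D'/D$ along the segment $[w,w+1]$. Since $e^{I(w)}=e^{A(w)}$, we have $I(w)-A(w)=2\pi iN$ for some integer $N$ that does not depend on $x$. Taking $x=x_1-n$ and letting $n\to\infty$, we see that $N$ is the number of zeros of $R$ in the disk of radius $e^{-2\pi y}$.

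Now let $w=x_1+iy$, and let $Z$ be the number of zeros of $D$ in $(x_1,x_1+1)$. Integrate $D'/D$ around the rectangle with vertices $\overline w$, $\overline w+1$, $w+1$, $w$. The vertical sides contribute $A(w)-A(\overline w)$, so
$$
2\pi iZ~=~\overline{I(w)}-I(w)+A(w)-\overline{A(w)}~=~-4\pi iN.
$$
Since $Z$ and $N$ are nonnegative, both vanish. As $y$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:W}
The set $\cW$ has at most one element.
\end{proposition}

\begin{proof}
Let $S_1\neq S_2$ lie in $\cW$. The associated functions $R_1$ and $R_2$ of Lemma~\ref{lem:lin} are distinct and holomorphic on the unit disk. Let $\delta$ be suitable for both solutions in Lemma~\ref{lem:lin}(a), and set
$$
D~=~S_1-S_2,\qquad A~=~\ln c+\frac{S_1+S_2}{2}+\log\frac{\sinh(D/2)}{D/2}.
$$
Here $\log(\sinh z/z)$ is the holomorphic branch on $|\Im z|<\pi$ that vanishes at $0$. Since $|\Im D|<\pi$ on $U$, the function $A$ is holomorphic there, and Lemma~\ref{lem:count} applies with $R=R_1-R_2$. It gives $S_1(1)\neq S_2(1)$, a contradiction.
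\end{proof}

\section{Existence and uniqueness results}\label{sec:main}

We first construct a solution whose derivative is exponentially convex. We then show that each condition of Theorem~\ref{thm:U} forces a solution to lie in $\cW$.

\subsection{Construction of a solution}

\begin{proposition}\label{prop:ex}
For every $c>0$ there is a solution $T$ such that $T'$ and $(\ln T')''$ are exponentially convex on $\R_+$.
\end{proposition}

\begin{proof}
Set $\kappa=c+|\ln c|$, and define
$$
M_1~=~c\,e^{2\kappa},\qquad M_{n+1}~=~(1+c)\,M_n\exp(M_1+\cdots+M_n).
$$
Let $\cX$ be the set of exponentially convex functions $f$ on $(1,\infty)$ such that
$$
\int_1^2f(t)\,dt~=~c\qquad\text{and}\qquad f\leq M_n\ \text{ on }(n,n+1]\quad\text{for all }n\geq 1.
$$
This set is convex and contains the constant function $c$. Its elements are convex and locally uniformly bounded. By the Arzel\`a-Ascoli theorem and bounded convergence, $\cX$ is compact for locally uniform convergence.

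For $f\in\cX$, we put
$$
S_f(x)~=~\int_1^xf(t)\,dt,\qquad G~=~G[\ln c+S_f],\qquad \Phi f~=~\frac{c\,e^{G}}{\int_1^2e^{G(t)}\,dt}.
$$
By Lemma~\ref{lem:key}, the function $G$ is convex, $G(2)=0$, $G(3)=c+\ln c$, and
$$
G(x)~=~G(x+1)-\ln c-S_f(x)~\to~-\ln c\qquad\text{as }x\to 1^+.
$$
For $1<x\leq 2$, convexity then gives
$$
-(2-x)(c+\ln c)~\leq~G(x)~\leq~\max\{0,-\ln c\}.
$$
Thus $|G|\leq\kappa$ on $(1,2]$. It follows that $\Phi f$ is well defined and that $\Phi f\leq M_1$ on $(1,2]$. The identity
\begin{equation}\label{eq:Phi}
\Phi f(x+1)~=~c\,e^{S_f(x)}\,\Phi f(x)
\end{equation}
now gives $\Phi f\leq M_n$ on $(n,n+1]$ by induction. By assertions (b) and (c) of Lemma~\ref{lem:key}, $\Phi$ is a continuous map from $\cX$ to itself. By the Schauder-Tychonoff theorem, it has a fixed point $f$.

Let $T=S_f$. By \eqref{eq:Phi}, the function $T(x+1)-c\,e^{T(x)}$ is constant on $(1,\infty)$, and its limit at $1$ is $c-c=0$. Since $T$ is positive and real analytic on $(1,\infty)$, the formula $T(x)=\ln(T(x+1)/c)$ extends it to a real analytic solution on $\R_+$. We have $T'>0$ by \eqref{eq:dS}. Finally, $T'=f$ and $(\ln T')''=G''$ are exponentially convex on $(1,\infty)$, and hence on $\R_+$ by Landau's theorem.
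\end{proof}

\subsection{From convexity to holomorphy}

The next lemma converts the growth estimate \eqref{eq:growth} into an exact inequality.

\begin{lemma}\label{lem:P}
Let $S$ be a solution that satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] $S$ is $p$-convex on $\R_+$ for every even $p$.
\item[(B)] There is a half-line on which $S(x)-\ln x$ is $p$-convex for every odd $p$.
\end{enumerate}
Then $S$ extends holomorphically to $\Re w>0$, we have $S'>0$ on $\R_+$, and
\begin{equation}\label{eq:P}
\Re w>0\ \text{ and }\ S(w)\in\R\qquad\Longrightarrow\qquad S(w)\leq S(\Re w).
\end{equation}
In case (B), we also have $S(1+iy)\neq 0$ for all real $y\neq 0$.
\end{lemma}

\begin{proof}
In case (A), the function $S'$ is nonnegative and convex, and its zero set is $1$-periodic. If it had a zero, then $S$ would be eventually constant, which is impossible. Thus $S'>0$. Lemma~\ref{lem:Bern} applies to $h(x)=\int_1^xS(t)\,dt$ with $a=0$, and it provides the holomorphic extension.

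In case (B), let $h(x)=S(x)-\ln x$. By Lemma~\ref{lem:Bern}, $S$ is real analytic on a half-line, and hence on $\R_+$ by \eqref{eq:S}. Since $h$ is eventually convex and $h(n)\to\infty$, we have $S'>0$ eventually, and hence everywhere. It follows that
$$
h(x)~=~\ln\frac{S(x+1)}{c\,x}
$$
extends to a real analytic function on $(-1,\infty)$. By Lemma~\ref{lem:Bern}, $h$ is holomorphic for $\Re w>-1$. So is $S(w+1)=c\,w\,e^{h(w)}$, and this function vanishes only at $w=0$.

Now fix $w$ and $u$ with $0<\Re w<u$. In both cases, \eqref{eq:growth} gives
\begin{equation}\label{eq:n4}
|S(w+n)|~\leq~n^4\,S(u+n)\qquad\text{for large }n.
\end{equation}
(In case (A), use Cauchy's estimate on a small fixed disk about $w$.) Suppose that $S(w)$ is real, so that $S(w)=S(t)$ for some $t>0$. Then $S(w+n)=S(t+n)$ for all $n$. If $t>u$, the positive numbers $d_n=S(t+n)-S(u+n)$ satisfy $d_{n+1}\geq S(u+n+1)\,d_n$, so $d_n\geq n$ for large $n$. Since
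$$
\frac{S(t+n+1)}{S(u+n+1)}~=~e^{d_n},
$$
this contradicts \eqref{eq:n4}. Hence $t\leq u$ for every $u>\Re w$, which proves \eqref{eq:P}.
\end{proof}

In view of \eqref{eq:P}, the only obstacles to continuing $S$ to the left are its zeros on the line $\Re w=1$.

\begin{lemma}\label{lem:ext}
Let $S$ be as in Lemma~\ref{lem:P}, let $0<Y\leq\infty$, and suppose that $S(1+iy)\neq 0$ for $0<y<Y$. Then $S$ extends holomorphically to the band $0<\Im w<Y$, and $0<\Im S(w)<2\pi$ at the points of this band with $\Re w\leq 0$. If $Y=\infty$, then $S\in\cW$.
\end{lemma}

\begin{proof}
We work in the band. By \eqref{eq:P} and the assumption, $S$ omits $[0,\infty)$ for $0<\Re w\leq 1$. Let $\Lambda_*$ be the branch of $\log(u/c)$ on $\C\setminus[0,\infty)$ whose imaginary part lies in $(0,2\pi)$. The function $\Lambda_*(S(w+1))$ is holomorphic on a neighborhood of the set $-1<\Re w\leq 0$. Immediately to the right of the imaginary axis, it differs from $S(w)$ by a constant in $2\pi i\Z$. This constant is zero because
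\begin{equation}\label{eq:zero}
S(w)~=~\Log w+\ln(S'(1)/c)+O(|w|)\qquad\text{as }w\to 0,\ \Re w>0.
\end{equation}
Thus the formula $S(w)=\Lambda_*(S(w+1))$ extends $S$ to $\Re w>-1$. The new values lie in $\HH$, so the same formula extends $S$ to $\Re w>-2$, and so on.

If $Y=\infty$, then $S\in\cH$ by reflection, and $S\in\cW$ by Lemma~\ref{lem:lin}(d).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Let $S(x)=c\,F(x-2)$. Condition (ii) gives (B), and each of the other conditions gives (A). By Lemma~\ref{lem:ext} and Proposition~\ref{prop:W}, it is enough to show that $S(1+iy)\neq 0$ for all $y>0$.

Under (ii), this is part of Lemma~\ref{lem:P}. Under (iv), it follows from the identity $S(1+iy)=\varphi(S(iy))$. Under (iii), it is Proposition~\ref{prop:app}.

Assume (i), and write $S'(w)=\int e^{sw}\,d\mu(s)$ for $\Re w>0$. Suppose that $S(1+iY)=0$ for some $Y>0$. Since zeros are isolated, we may take $Y$ minimal. We have $S(2+iY)=c$, and hence
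$$
\int_1^2\!\!\int_{\R}e^{sx}(1-\cos sY)\,d\mu(s)\,dx~=~\Re\int_1^2\big(S'(x)-S'(x+iY)\big)\,dx~=~0.
$$
Thus $e^{isY}=1$ for $\mu$-almost every $s$, so $S'$ has period $iY$. As $S(1+iY)=S(1)$, so does $S$. By symmetry, $S$ is then real on the half-line $\Im w=Y/2$. By \eqref{eq:P}, we get $S(x+iY/2)\leq S(x)\to-\infty$ as $x\to 0^+$. Applying $\varphi$, we obtain $S(1+iY/2)=0$, which contradicts the minimality of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $T$ be the solution given by Proposition~\ref{prop:ex}. The previous proof shows that $T\in\cW$, so $T(x)=c\,K_b(x-2)$. The measures of $T'$ and $(\ln T')''$ are not concentrated at $0$, since $T$ grows faster than every function $e^{Cx^2}$. Hence all the even derivatives of these two functions are positive. This proves (a).

For (b), we derive an integral representation of $T'$. By the proof of Lemma~\ref{lem:ext}, the limit
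$$
\eta(a)~=~\frac{1}{\pi}\lim_{w\to-a,\ w\in\HH}\Im T(w)
$$
exists for every noninteger $a>0$ and is continuous there. It equals $1$ for $a<1$, because $T<0$ on $(0,1)$. It lies in $(0,1)$ for $a>1$, because $\Lambda_*=\Lambda$ on $\HH$. Define
$$
B(w)~=~\int_0^{\infty}\Big(\frac{1}{1+a}-\frac{1}{w+a}\Big)\eta(a)\,da,\qquad w\in\Omega.
$$
On $\HH$, the function $\Im B$ is a bounded Poisson integral. The harmonic function $\Im(T-B)$ is bounded near each real point, by Lemma~\ref{lem:ext} and \eqref{eq:zero}, and it has boundary value $0$ outside a discrete set. It therefore has boundary value $0$ everywhere, and $T-B$ extends to an entire function by reflection.

Let $\mu$ be the measure of $T'$, and let $V$ be the entire function such that $V(1)=0$ and $V'(w)=\int_{[0,\infty)}e^{sw}\,d\mu(s)$. For $\Re w\geq 1$, the function $(T-V)'$ is bounded. For $\Re w\leq 1$, both $V'$ and $\Im T$ are bounded. Hence the entire function $T-B-V$ has imaginary part $O(1+|w|)$, and it must be affine. Its derivative $\int_{(-\infty,0)}e^{sx}\,d\mu(s)-B'(x)$ tends to $0$ as $x\to\infty$. Thus $T'=B'+V'$. Since $1/x=\int_0^{\infty}(x+a)^{-2}\,da$, we obtain
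$$
T'(x)-\frac1x~=~\int_{[0,\infty)}e^{sx}\,d\mu(s)-\int_1^{\infty}\frac{1-\eta(a)}{(x+a)^2}\,da,\qquad x>0.
$$
All the odd derivatives of the right side are nonnegative, which proves (b).
\end{proof}

\section{Further results}\label{sec:further}

We now examine how far the assumptions of Theorem~\ref{thm:U} can be relaxed.

\subsection{Finitely many orders of convexity}

In condition (ii), the half-line must not depend on $p$, and finitely many values of $p$ would not be enough. Both facts follow from the next proposition, applied to the solutions $T(x+\varepsilon\sin 2\pi x)$.

\begin{proposition}
If $S$ is any smooth solution with $S'>0$, then $S^{(k)}(x)\to\infty$ as $x\to\infty$, for every $k\geq 0$.
\end{proposition}

\begin{proof}
For $n\geq 1$ we have $\varphi^n(u)=\sum_{m\geq 0}a_{n,m}e^{mu}$ with $a_{n,m}\geq 0$. Hence the sequence $k\mapsto(\varphi^n)^{(k)}(u)$ is log-convex. The ratio of each term to the preceding one is therefore at least $(\varphi^n)'(u)/\varphi^n(u)=(\varphi^{n-1})'(u)$, which tends to infinity uniformly for $u\in[0,c]$. By Fa\`a di Bruno's formula applied to $S(x+n)=\varphi^n(S(x))$, we get
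$$
S^{(k)}(x+n)~\sim~(\varphi^n)^{(k)}(S(x))\,S'(x)^k~\to~\infty
$$
uniformly for $x\in[1,2]$.
\end{proof}

\subsection{The case when $b\leq e^{1/e}$}

Condition (i) also selects the classical solution when there is a real fixed point. It thus treats all bases at once.

\begin{proposition}
For every $b>1$, exactly one tetration to base $b$ has an exponentially convex derivative. It depends continuously on $b$, for locally uniform convergence on $(-2,\infty)$.
\end{proposition}

\begin{proof}
Existence is given by Proposition~\ref{prop:ex}, and uniqueness remains to be proved for $0<c\leq 1/e$. Let $S$ be a solution such that $S'$ is exponentially convex. Then $S$ increases to the smallest fixed point $\lambda>0$ of $\varphi$. The function $G=\ln S'$ is convex, so by \eqref{eq:dS} we have $\ln S(x)\leq G'(x)\leq\ln S(x+1)$ for $x>1$. Hence $G'(x)\to\ln\lambda$. For $u=S(x)$, it follows that
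$$
\frac{\varphi^n(u)-\varphi^n(0)}{\varphi^{n+1}(0)-\varphi^n(0)}~=~\frac{\int_1^xS'(t+n)\,dt}{\int_1^2S'(t+n)\,dt}~\to~\frac{\int_1^x\lambda^t\,dt}{\int_1^2\lambda^t\,dt}.
$$
This is the classical limit formula of regular iteration. It determines $x$ from $u$, so $S$ is unique.

Write $T_c$ for the unique solution, and let $c_j\to c>0$. The bounds $M_n$ in the proof of Proposition~\ref{prop:ex} are continuous in $c$. Hence any subsequence of $(T_{c_j}')$ has a further subsequence that converges locally uniformly on $(1,\infty)$ to some $f\in\cX$. The function $S_f$ satisfies the functional equation on $(1,\infty)$. As at the end of that proof, it extends to a solution whose derivative is exponentially convex, which must be $T_c$. Thus $T_{c_j}\to T_c$ locally uniformly on $(1,\infty)$, and then on $\R_+$ by \eqref{eq:S}.
\end{proof}

\subsection{On a conjecture of Trappmann and Kouznetsov}

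Trappmann and Kouznetsov \cite[Section~2]{TK} conjectured that a real tetration is determined by the sole requirement of being holomorphic on $\C\setminus(-\infty,-2]$. The theorem of Paulsen and Cowgill confirms this under an additional condition at $\pm i\infty$. We show that some additional condition is necessary. (Another construction of a tetration on the slit plane is announced in a preprint of Nixon \cite{Ni}. We make no use of it.)

\begin{theorem}
For every $b>e^{1/e}$, there are uncountably many tetrations to base $b$ that have a positive derivative on $(-2,\infty)$ and extend holomorphically to $\C\setminus(-\infty,-2]$.
\end{theorem}

\begin{proof}
Let $T$ be the element of $\cW$, and write $T=\chi\circ\zeta$ as in Lemma~\ref{lem:lin}. Each function $m_k(w)=e^{-\ell w}\zeta^{(k)}(w)/k!$ is a holomorphic function of $e^{2\pi iw}$ on the unit disk. Lemma~\ref{lem:count}, applied to $D=T'$ and $A=\ln c+T$, shows that $m_1$ has no zeros on this disk.

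Let $\cA$ be the Banach algebra of the series $\sum_{n\in\Z}a_ne^{2\pi inw}$ on the line $\Im w=1$, with norm $\sum|a_n|e^{-2\pi n}$. Let $P$ be the projection onto the subspace $\cA_-$ of series involving only indices $n<0$. Cauchy's estimates near this line give $\|m_k\|=O(2^k)$. For $\psi\in\cA_-$, set
$$
\theta(w)~=~\psi(w)+\overline{\psi(\overline w)}-2\,\Re\psi(0).
$$
This function is $1$-periodic, continuous for $|\Im w|\leq 1$, holomorphic for $|\Im w|<1$, and real on $\R$, and $\theta(0)=0$. Both $\|\theta\|$ and the supremum of $|\theta|$ on the strip are at most $4\|\psi\|$. Hence
$$
N(\psi)~=~P\big(e^{-\ell w}\zeta(w+\theta(w))\big)~=~P\Big(\sum_{k\geq 0}m_k\theta^k\Big)
$$
defines a smooth map near the origin of the real Banach space $\cA_-$, with $N(0)=0$. The series of $m_1$ and $1/m_1$ involve only indices $n\geq 0$. So the derivative of $N$ at $0$ is $\psi\mapsto P(m_1\psi)$, and it has the inverse $\psi\mapsto P(\psi/m_1)$. By the inverse function theorem, for each small $\varepsilon\in\C$ there is a small $\psi$ with $N(\psi)=\varepsilon e^{-2\pi iw}$.

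For small $\psi$ we have $|\theta|<\frac12$ on the strip and $|\theta'|<1$ for $|\Im w|\leq\frac12$. Thus $w\mapsto w+\theta(w)$ is an increasing diffeomorphism of $\R_+$, and it maps the set $0<\Im w\leq 1$ into $\HH$. On the line $\Im w=1$ we have
$$
\zeta(w+\theta(w))~=~e^{\ell w}\Big(\varepsilon e^{-2\pi iw}+\sum_{n\geq 0}a_ne^{2\pi inw}\Big)
$$
for some absolutely convergent series. The left side is holomorphic for $0<\Im w<1$, the right side is holomorphic for $\Im w>1$, and both are continuous up to the line. By Morera's theorem, together they define a holomorphic function on $\HH$. Composing with the entire function $\chi$ and reflecting, we see that the solution $T(x+\theta(x))$ lies in $\cH$. Different values of $\varepsilon$ give different functions $\theta$, and hence different solutions.
\end{proof}

\section{Conclusion}\label{sec:concl}

Kneser's tetration can be defined on the real line alone, by its functional equation and a convexity condition, as the gamma function can. Infinitely many inequalities now take the place of the single one in Theorem~\ref{thm:BM}. We leave the following questions open.

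\begin{itemize}
\item Can the restriction $b\leq e^4$ be removed from condition (iii)? This amounts to excluding nonreal zeros of $S$ on the line $\Re w=1$.
\item Does condition (ii) still imply uniqueness if it is required only for an infinite set of odd orders?
\item Do the iterates of the map $\Phi$ in Proposition~\ref{prop:ex} converge? This would give a limit formula for $K_b$ that involves only real functions.
\end{itemize}

\appendix
\section{The bases $b\leq e^4$}\label{app}

\noindent\textsl{Summary: We exclude nonreal zeros on the line $\Re w=1$ under condition (A) when $c\leq 4$, which completes the proof of Theorem~\ref{thm:U}.}

\begin{proposition}\label{prop:app}
Let $1/e<c\leq 4$ and let $S$ be a solution that is $p$-convex for every even $p$. Then $S(1+iy)\neq 0$ for all $y>0$.
\end{proposition}

\begin{proof}
Suppose that $S(1+iY)=0$, with $Y>0$ minimal, and set $f(z)=S(1+iY+z)$ for $\Re z>-1$. By \eqref{eq:P},
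\begin{equation}\label{eq:Pf}
f(z)\in\R\qquad\Longrightarrow\qquad f(z)\leq S(1+\Re z).
\end{equation}

\begin{claim}\label{cl:1}
We have $f'(0)=S'(1)\geq 2c/(1+c)$.
\end{claim}

\begin{proof}[Proof of the claim]
Since $S'$ is convex and $S'(2)=c\,S'(1)$, we have $c=\int_1^2S'(t)\,dt\leq\frac12(1+c)S'(1)$. This is the stated inequality.

If $f'(0)=0$, then $f$ is real on at least four arcs that leave $0$ in equally spaced directions. One of these directions has negative real part. On that arc $f(z)=O(|z|^2)$, whereas $S(1+\Re z)\leq-C|z|$ for some $C>0$. This contradicts \eqref{eq:Pf}. So $f$ has a local inverse $z(u)=u/f'(0)+O(u^2)$. Applying \eqref{eq:Pf} to $z(u)$ for small real $u$ of both signs, we get $S'(1)\,\Re(1/f'(0))=1$.

It remains to show that $f'(0)$ is real. The map $\Lambda^n$ is univalent on $\C\setminus(-\infty,S(n)]$. It vanishes at $S(n+1)$, where its derivative is $\varepsilon_n=1/(S(2)\cdots S(n+1))$. Since $S(n+1)-S(n)\to\infty$, Koebe's distortion theorem gives
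$$
u_n~:=~\Lambda^n(S(n+1)+2\pi i)~=~2\pi i\,\varepsilon_n(1+o(1))~\to~0.
$$
We have $f(z(u_n)+n+1)=\varphi^{n+1}(u_n)=S(n+2)$, so $\Re z(u_n)\geq 0$ by \eqref{eq:Pf}. The same holds for $\overline{u_n}$. Hence $\Re(\pm i/f'(0))\geq 0$, and $f'(0)$ is real.
\end{proof}

\begin{claim}\label{cl:2}
We have $\Im f(z-1)\to 2\pi$ as $z\to 0$ through positive values.
\end{claim}

\begin{proof}[Proof of the claim]
Since $\varphi(f(z-1))=f(z)$, Claim~\ref{cl:1} shows that for some integer $k$,
$$
S(iY+z)~=~f(z-1)~=~\Log z+\ln(S'(1)/c)+2\pi ik+O(|z|)
$$
as $z\to 0$ with $\Re z>0$. Hence $\Im S(iy)\to 2\pi k-\pi/2$ as $y\to Y^-$. By Lemma~\ref{lem:ext}, this limit lies in $[0,2\pi]$, so $k=1$.
\end{proof}

We will show that $\Im f$ cannot fall from $2\pi$ to $0$ along the interval $(-1,0]$.

On the strip $|\Re z|<1$, the function $f$ omits the set $[c,\infty)+2\pi i\Z$. Indeed, otherwise $f(z+1)$ would be real and at least $\varphi(c)=S(3)$, contrary to \eqref{eq:Pf}. Thus $e^{(c-f)/2}$ omits $[-1,1]$. Since $\cosh$ is a covering map from the right half-plane onto $\C\setminus[-1,1]$, there is a holomorphic function $v$ on the strip such that
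$$
\Re v>0,\qquad f~=~c-2\log\cosh v,\qquad v(0)~=~v_0~:=~\operatorname{arcosh}(e^{c/2})~<~\frac c2+\ln 2.
$$
Here $\log\cosh v$ stands for $v-\ln 2+\Log(1+e^{-2v})$.

The variable $\xi=\tan(\pi z/4)$ maps the strip onto the unit disk, and $2\xi/(1-\xi^2)=\tan(\pi z/2)$. By Herglotz's formula, any holomorphic function $H$ on the strip with $\Re H\geq 0$ therefore satisfies
\begin{equation}\label{eq:Her}
|\Im H(z)-\Im H(0)|~\leq~\Re H(0)\,\tan\frac{\pi|z|}{2},\qquad -1<z<1.
\end{equation}
Define $z_0\in(0,1)$ by $\tan(\pi z_0/2)=7/4$. For $z_0-1\leq z\leq 0$, inequality \eqref{eq:Her} gives
$$
|\Im v(z)|~\leq~\frac47\,v_0~<~\frac47\,(2+\ln 2)~<~\frac{\pi}{2}.
$$
Hence $\cosh v$ has positive real part on this interval, and so
\begin{equation}\label{eq:less}
|\Im f(z_0-1)|~<~\pi.
\end{equation}

Now regard $\omega=(v_0-v)/(v_0+v)$ as a function of $\xi$. It maps the unit disk into itself, and $\omega(0)=0$. By Claim~\ref{cl:1}, $\omega'(0)$ is positive and
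$$
\frac{1}{\omega'(0)}~=~\frac{\pi v_0\tanh v_0}{S'(1)}~<~\frac{\pi}{4}\cdot\frac{(c+\ln 4)(1+c)}{c}~<~\frac{7\pi}{4}~<~e^{7/4}.
$$
For the second inequality, note that $(c+\ln 4)(1+c)/c$ is convex in $c$ and less than $7$ at $c=1/e$ and $c=4$.

Every zero of $\omega$ comes from a zero of $f$. The zeros of $f$ lie on the imaginary axis: there are none with $\Re z<0$ by \eqref{eq:Pf}, and none with $\Re z>0$ since $f(z)=\varphi(f(z-1))$ there. Thus
$$
\omega(\xi)~=~\xi\,\Pi(\xi)\,e^{-H},
$$
where $\Re H\geq 0$ and $\Pi$ is a Blaschke product whose zeros $i\beta_j$ are purely imaginary and nonzero. Evaluating the derivative at the origin, we get
$$
\Re H(0)+\sum_j\ln\frac{1}{|\beta_j|}~=~\ln\frac{1}{\omega'(0)}~<~\frac74.
$$
Along a real segment $[0,\xi]$, the argument of the factor $(\xi-i\beta)/(1+i\beta\xi)$ changes in absolute value by
$$
\int_{|\beta|\xi}^{\xi/|\beta|}\frac{dt}{1+t^2}~\leq~\int_{|\beta|\xi}^{\xi/|\beta|}\frac{dt}{2t}~=~\ln\frac{1}{|\beta|}.
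$$
Combining this with \eqref{eq:Her}, we obtain $|\arg\omega|\leq(7/4)^2<\pi$ for $0<z\leq z_0$. So $\omega$ takes no negative value there.

Consequently, $f$ takes no negative value on $(0,z_0]$. Indeed, if $f<0$, then $\log\cosh v$ is real and exceeds $c/2$, so $v$ is real and exceeds $v_0$, and $\omega<0$. Since $f(z)=c\,e^{f(z-1)}$, it follows that $\Im f(z-1)\neq\pi$ for $0<z\leq z_0$. By Claim~\ref{cl:2}, we get $\Im f(z_0-1)>\pi$, which contradicts \eqref{eq:less}.
\end{proof}

\end{document}
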